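\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\NSOP}{\mathrm{NSOP}}

\title[Generic graphs without the finite model property]{A Countably Categorical Generic Graph Without the Finite Model Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

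\begin{document}

\begin{abstract}
Cherlin, Shelah and Shi associated with every finite set $\C$ of finite connected graphs the complete theory $T^{*}_{\C}$ of existentially closed $\C$-free graphs. Cherlin's question of whether this theory has the finite model property when $\C$ consists of a triangle was recently answered positively, as part of a theorem on all free amalgamation classes. We show that the answer for general constraints is negative, even under the assumption of $\aleph_{0}$-categoricity. We construct a finite set $\C$ for which $T^{*}_{\C}$ is $\aleph_{0}$-categorical, and yet contains a $\forall\exists$ sentence with no finite model. The theory does not have the strict order property. The obstruction to finite models is instead a rank inequality of Graham--Pollak type.

With the same inequality, we show that the theorem on free amalgamation does not extend to stationary independence relations, even among $\aleph_{0}$-categorical $\NSOP_{4}$ theories.
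\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A complete theory has the \emph{finite model property}, or is \emph{pseudofinite}, if each of its sentences holds in some finite structure. The theory of the random graph has this property, by the zero-one law (\cite{GKLT69}, \cite{Fag76}). Forbidding a single subgraph makes the question much harder. Cherlin asked whether the generic triangle-free graph has the finite model property (\cite{Che92}; see \cite{Che11} for an extended discussion), and his question stayed open for more than thirty years. It has now been answered positively in \cite{FA26}, where it is shown that Fra\"iss\'e limits of free amalgamation classes are pseudofinite.

Free amalgamation covers the generic $K_{n}$-free graphs, but it is unavailable for most other constraints. The general setting for forbidden subgraphs is that of Cherlin, Shelah and Shi (\cite{CSS99}). They show that for any finite set $\C$ of finite connected graphs, the theory of graphs with no subgraph in $\C$ has a complete model companion $T^{*}_{\C}$. They also show that $T^{*}_{\C}$ is $\aleph_{0}$-categorical exactly when its algebraic closure is locally finite. In that case its countable model is a canonical universal $\C$-free graph, the \emph{generic} $\C$-free graph. Besides the generic $K_{n}$-free graphs, the examples include the generic graphs without short odd cycles and the universal bowtie-free graph of Komj\'ath (\cite{Kom99}). For general constraints, Cherlin's question takes the following form.

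\begin{problem}\label{mainproblem}
Let $\C$ be a finite set of finite connected graphs such that $T^{*}_{\C}$ is $\aleph_{0}$-categorical. Must the generic $\C$-free graph have the finite model property?
\end{problem}

The two familiar reasons for a theory to lack finite models are both absent here. The first is a definable injection of a set onto a proper subset, which cannot exist in an $\aleph_{0}$-categorical theory. The second is the strict order property, which for $\aleph_{0}$-categorical theories is incompatible with pseudofiniteness (\cite{Kru19}, Proposition 1.3). No theory $T^{*}_{\C}$ has the strict order property, as we recall in Section \ref{hierarchy}. We know of no earlier counterexample to Problem \ref{mainproblem}, and our main result gives one.

\begin{theorem}\label{maintheorem}
There is a finite set $\C$ of finite connected graphs such that $T^{*}_{\C}$ is $\aleph_{0}$-categorical, and some $\forall\exists$ sentence of $T^{*}_{\C}$ has no finite model.
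\end{theorem}

The example has two definable sets $P$ and $Q$, together with a definable partition of the ordered pairs of distinct elements of $P$ into rectangles indexed by $Q$. In a finite structure such a partition needs at least $|P|$ rectangles. This is the easy, directed version of the theorem of Graham and Pollak (\cite{GP71}) on partitions of complete graphs into complete bipartite graphs. The example also has a definable map from $P$ onto $Q$ whose fibers have at least two elements, and in a finite structure this gives $|P| \geq 2|Q|$. What makes these incompatible inequalities consistent with $\aleph_{0}$-categoricity is that the first is proved by linear algebra, and is not witnessed by any definable function. An element of $Q$ can be algebraic over a pair from $P$, but no element of $P$ is algebraic over a set not containing it. So algebraic closure stops after one step.

One can also try to extend the theorem of \cite{FA26} in a more abstract direction, by replacing free amalgamation with a \emph{stationary independence relation} in the sense of Tent and Ziegler (\cite{TZ13}). Some further hypothesis is needed, because the generic partial order has such a relation. A natural one is $\NSOP_{4}$, which holds for all free amalgamation classes by work of Patel and Conant (see \cite{Con17}). We show that it is not enough.

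\begin{theorem}\label{secondtheorem}
There is a countable structure with a stationary independence relation whose theory is $\aleph_{0}$-categorical and $\NSOP_{4}$, but not pseudofinite.
\end{theorem}

The paper is organized as follows. Section \ref{prelim} collects the results we cite and isolates the counting obstruction. In Section \ref{graph} we define the forbidden subgraphs, compute algebraic closure, and prove Theorem \ref{maintheorem}. In Section \ref{hierarchy} we place the theories $T^{*}_{\C}$ in the $\NSOP_{n}$ hierarchy, using a known method for closing an indiscernible sequence into a cycle. In Section \ref{stationary} we prove Theorem \ref{secondtheorem}, and state two remaining problems.

\section{Preliminaries}\label{prelim}

Graphs are undirected and have no loops, and are viewed as structures in the language $\{E\}$. A \emph{homomorphism} of graphs is a map sending edges to edges. A subgraph need not be induced, while embeddings and extensions are meant in the model-theoretic sense, and so preserve non-edges. A graph is \emph{$\C$-free} if none of its subgraphs is isomorphic to a member of $\C$. For a binary relation $L$ we write $L(x)$ for $\{q : L(x,q)\}$.

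\begin{fact}\label{css}
(\cite{CSS99}) Let $\C$ be a finite set of finite connected graphs.

(1) The theory of $\C$-free graphs has a model companion $T^{*}_{\C}$, which is complete. Its models are the existentially closed $\C$-free graphs.

(2) The theory $T^{*}_{\C}$ is $\aleph_{0}$-categorical if and only if $\acl(A)$ is finite for every finite subset $A$ of every model of $T^{*}_{\C}$.
\end{fact}

We will need four graphs with no homomorphisms between them. The following is a standard consequence of Erd\H{o}s's theorem (\cite{Erd59}) that there are finite graphs whose girth and chromatic number are both as large as desired; see \cite{HN04}.

\begin{fact}\label{incomparable}
There are finite, connected, triangle-free, non-bipartite graphs $H_{1}, H_{2}, H_{3}, H_{4}$ such that for $i \neq j$ there is no homomorphism from $H_{i}$ to $H_{j}$.
\end{fact}

\begin{proof}
Let $H_{1}$ be the $5$-cycle. Choose $H_{i+1}$ connected, with girth greater than $|H_{i}|$ and chromatic number greater than that of $H_{i}$. Let $i < j$. The chromatic numbers rule out a homomorphism from $H_{j}$ to $H_{i}$. The image of a homomorphism from $H_{i}$ to $H_{j}$ would be a forest, which would make $H_{i}$ bipartite.
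\end{proof}

The next two definitions are from \cite{She96} and \cite{TZ13}, respectively.

\begin{definition}
Let $n \geq 3$. A complete theory is $\NSOP_{n}$ if, whenever $\theta(x,y)$ is a formula and some model contains tuples $\{a_{i}\}_{i<\omega}$ with $\models \theta(a_{i},a_{j})$ for all $i<j$, the formula $\theta(x_{0},x_{1}) \wedge \ldots \wedge \theta(x_{n-2},x_{n-1}) \wedge \theta(x_{n-1},x_{0})$ is consistent.
\end{definition}

Allowing parameters in $\theta$ makes no difference, since they can be added to the tuples $a_{i}$. An $\NSOP_{n}$ theory does not have the strict order property.

\begin{definition}\label{sir}
A \emph{stationary independence relation} on a countable structure $N$ is a ternary relation $\ind$ on finite subsets of $N$ with the following properties.

Invariance: Whether $A \ind_{D} B$ holds depends only on the type of $ABD$.

Symmetry: If $A \ind_{D} B$ then $B \ind_{D} A$.

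Monotonicity and transitivity: $A \ind_{D} BC$ holds if and only if both $A \ind_{D} B$ and $A \ind_{DB} C$ hold.

Existence: For every tuple $a$ and all $B, D$, there is $a' \equiv_{D} a$ with $a' \ind_{D} B$.

Stationarity: If $a \equiv_{D} a'$, $a \ind_{D} B$ and $a' \ind_{D} B$, then $a \equiv_{DB} a'$.
\end{definition}

Both of our examples rest on the following form of the Graham--Pollak argument.

\begin{proposition}\label{rank}
There are no finite sets $P, Q$ and relations $L, R, F \subseteq P \times Q$ such that:

(i) $Q$ is nonempty;

(ii) $|F(x)| \leq 1$ for each $x \in P$, and each $q \in Q$ lies in $F(x)$ for at least two $x \in P$;

(iii) for $x, y \in P$, the set $L(x) \cap R(y)$ is empty if $x=y$, and has exactly one element if $x \neq y$.
\end{proposition}

\begin{proof}
By (i) and (ii), $|P| \geq 2|Q| \geq 2$. Let $\mathbf{L}$ and $\mathbf{R}$ be the $P \times Q$ incidence matrices of $L$ and $R$, over $\mathbb{Q}$. Condition (iii) says that $\mathbf{L}\mathbf{R}^{\top} = J - I$, where $J$ is the $P \times P$ matrix of ones. The eigenvalues of $J-I$ are $|P|-1$ and $-1$, so it has rank $|P|$. But $\mathbf{L}$ has rank at most $|Q|$, and $|Q| < |P|$.
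\end{proof}

\section{A generic graph without finite models}\label{graph}

We first express vertex colors by existential formulas. Rename the graphs of Fact \ref{incomparable} as $H_{P}, H_{Q}, H_{U}, H_{W}$.

\begin{definition}
Let $X \in \{P,Q,U,W\}$. A vertex $v$ of a graph has \emph{color} $X$, written $X(v)$, if there is a homomorphism from $H_{X}$ to the graph induced on the neighbors of $v$. To \emph{mark} $v$ with $X$ is to add a new disjoint copy of $H_{X}$ and join each of its vertices to $v$.
\end{definition}

\begin{lemma}\label{marking}
Let $G'$ be an extension of a graph $G$ in which no vertex of $G' \setminus G$ lies on a triangle. Obtain $G''$ from $G'$ by marking each $v \in G' \setminus G$ with a single color $X_{v}$. Then in $G''$, the vertices of $G$ have the same colors as in $G$, each $v \in G' \setminus G$ has color $X_{v}$ and no other, and the remaining vertices have no color.
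\end{lemma}

\begin{proof}
Each $H_{X}$ is connected and has an edge. So the colors of a vertex depend only on those components of its neighborhood that contain an edge. For a vertex of $G$ these are unchanged, since it lies on no new triangle. For $v \in G' \setminus G$ the only such component is a copy of $H_{X_{v}}$, and Fact \ref{incomparable} applies. Since the $H_{X}$ are triangle-free, the neighborhood of any other vertex is a star, and no non-bipartite graph maps to a star.
\end{proof}

Define three relations from vertices of color $P$ to vertices of color $Q$:
\begin{align*}
L(x,q) &: \quad P(x) \wedge Q(q) \wedge \exists u\, (U(u) \wedge E(x,u) \wedge E(u,q)),\\
R(y,q) &: \quad P(y) \wedge Q(q) \wedge \exists w\, (W(w) \wedge E(y,w) \wedge E(w,q)),\\
F(x,q) &: \quad P(x) \wedge Q(q) \wedge E(x,q).
\end{align*}
The colors and these relations are all given by existentially quantified conjunctions of edges, so they are preserved by homomorphisms. Consider the following universal axioms on graphs:

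\medskip

(A1) No vertex has two different colors.

(A2) $\neg (L(x,q) \wedge R(x,q))$.

(A3) $L(x,q) \wedge R(y,q) \wedge L(x,q') \wedge R(y,q') \rightarrow q = q'$.

(A4) $F(x,q) \wedge F(x,q') \rightarrow q=q'$.

\begin{lemma}\label{constraints}
There is a finite set $\C$ of finite connected graphs such that a graph is $\C$-free if and only if it satisfies (A1)--(A4).
\end{lemma}

\begin{proof}
Write out the existential quantifiers, and treat (A1) as one axiom for each pair of colors. Each axiom then has an associated finite connected graph $H$, whose vertices are the variables and whose edges are the atomic formulas $E$ that occur. A failure of (A1) or (A2) in a graph $G$ is a homomorphism $h: H \to G$. A failure of (A3) or (A4) is a homomorphism $h : H \to G$ with $h(q) \neq h(q')$. Let $\C$ consist, up to isomorphism, of the images $(h(V(H)), h(E(H)))$ of all such homomorphisms, for all the axioms and all graphs $G$. These images are connected, and there are finitely many of them. A graph violates one of the axioms exactly when it has one of them as a subgraph.
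\end{proof}

Fix this $\C$ for the rest of the section.

\begin{proposition}\label{extension}
Every $M \models T^{*}_{\C}$ satisfies the following.

(B1) Some vertex has color $Q$.

(B2) For every $q$ of color $Q$, there are distinct $x_{1}, x_{2}$ with $F(x_{1},q)$ and $F(x_{2},q)$.

(B3) For all distinct $x, y$ of color $P$, there is $q$ with $L(x,q)$ and $R(y,q)$.
\end{proposition}

\begin{proof}
Since $M$ is existentially closed, in each case it is enough to find the witnesses in a $\C$-free extension of $M$. Each extension below is of the form described in Lemma \ref{marking}. That lemma determines its colors, and shows that it satisfies (A1).

For (B1), add an isolated vertex and mark it with $Q$. It has no colored neighbor, so $L$, $R$ and $F$ are unchanged.

For (B2), add two vertices $x_{1},x_{2}$ adjacent only to $q$, and mark both with $P$. Their only colored neighbor is $q$, which by (A1) has no color other than $Q$. So $L$ and $R$ are unchanged, and the only new instances of $F$ are $F(x_{1},q)$ and $F(x_{2},q)$. Thus (A2)--(A4) still hold.

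For (B3), suppose that $L(x) \cap R(y)$ is empty in $M$. Add a path $x, u, q, w, y$ with three new vertices $u,q,w$, and mark these with $U$, $Q$ and $W$ respectively. The path creates no triangles. The only new instance of $L$ is $L(x,q)$, the only new instance of $R$ is $R(y,q)$, and there is no new instance of $F$. So (A4) holds, and (A2) holds because $x \neq y$. A failure of (A3) would have to involve the new vertex $q$, and hence the pair $(x,y)$. But $q$ is the only element of $L(x) \cap R(y)$.
\end{proof}

We now compute algebraic closure. Some care is needed, since a vertex of color $Q$ can be determined by the middle vertices of the paths defining $L$ and $R$, as well as by their endpoints.

\begin{definition}
Let $M$ be $\C$-free and let $q \in M$ have color $Q$. A vertex $a$ is a \emph{left anchor} of $q$ if there is a path $x,u,q$ with $P(x)$, $U(u)$ and $a \in \{x,u\}$. It is a \emph{right anchor} of $q$ if there is a path $y,w,q$ with $P(y)$, $W(w)$ and $a \in \{y,w\}$.

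For $A \subseteq M$, let $\cl(A)$ consist of $A$, the vertices of color $Q$ that have both a left anchor and a right anchor in $A$, and the elements of $F(x)$ for $x \in A$.
\end{definition}

\begin{lemma}\label{closure}
Let $M$ be $\C$-free and $A \subseteq M$. Then $\cl(\cl(A)) = \cl(A)$, and every element of $\cl(A)$ is definable over $A$. If $A$ is finite, then $|\cl(A)| \leq |A|^{2} + 2|A|$.
\end{lemma}

\begin{proof}
Every element of $\cl(A) \setminus A$ has color $Q$. By (A1), such a vertex is not an anchor of any vertex and does not have color $P$. This gives the first assertion.

For the others, by (A4) it suffices to show that for any $a$ and $b$, at most one vertex has $a$ as a left anchor and $b$ as a right anchor. Suppose that $q$ and $q'$ both do. We claim that there is some $x$ with $L(x,q)$ and $L(x,q')$. If $a$ has color $P$, then by (A1) it is the first vertex of both of the paths, and we take $x = a$. Otherwise $a$ is the middle vertex of both paths, and we take $x$ to be the first vertex of either one. In the same way there is some $y$ with $R(y,q)$ and $R(y,q')$. So $q=q'$ by (A3).
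\end{proof}

The \emph{free amalgam} of copies of $M$ over $A$ is the union of these copies, taken to be disjoint over $A$, with no further edges.

\begin{lemma}\label{duplication}
Let $M$ be $\C$-free, and let $A \subseteq M$ satisfy $\cl(A)=A$. Then for every $k$, the free amalgam $M^{(k)}$ of $k$ copies of $M$ over $A$ is $\C$-free.
\end{lemma}

\begin{proof}
Let $\pi: M^{(k)} \to M$ be the homomorphism identifying the copies. It fixes $A$ pointwise, and preserves the colors and the relations $L,R,F$. So $M^{(k)}$ inherits (A1) and (A2) from $M$.

Suppose that (A3) or (A4) fails in $M^{(k)}$, with $q \neq q'$. The same axiom in $M$ gives $\pi(q)=\pi(q')$. So $q$ and $q'$ are two different copies of a vertex $q_{0} \in M \setminus A$, and every walk from $q$ to $q'$ has an interior vertex in $A$.

In the case of (A4), the common neighbor $x$ of $q$ and $q'$ therefore lies in $A$, and $F(x,q_{0})$ holds in $M$. In the case of (A3), there is a walk $q,u,x,u',q'$ with $U(u)$, $P(x)$ and $U(u')$. One of $u,x,u'$ lies in $A$. Applying $\pi$, we see that this vertex is a left anchor of $q_{0}$ in $M$. The corresponding walk through $y$ gives a right anchor of $q_{0}$ in $A$. In both cases $q_{0} \in \cl(A) = A$, a contradiction.
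\end{proof}

\begin{proposition}\label{categorical}
In every model of $T^{*}_{\C}$ we have $\acl(A) = \cl(A)$. Consequently $T^{*}_{\C}$ is $\aleph_{0}$-categorical.
\end{proposition}

\begin{proof}
Let $A \subseteq M \models T^{*}_{\C}$. Lemma \ref{closure} gives $\cl(A) \subseteq \acl(A)$. Conversely, let $b \in M \setminus \cl(A)$ and $k < \omega$. By Lemmas \ref{closure} and \ref{duplication}, the free amalgam of $k$ copies of $M$ over $\cl(A)$ is $\C$-free, so it embeds in some $M' \models T^{*}_{\C}$. By model completeness, each of the copies is an elementary submodel of $M'$. So the $k$ copies of $b$ are distinct realizations of $\mathrm{tp}(b/A)$. Since $k$ was arbitrary, $b \notin \acl(A)$.

The second assertion now follows from the bound in Lemma \ref{closure} and Fact \ref{css}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
The theory $T^{*}_{\C}$ is $\aleph_{0}$-categorical by Proposition \ref{categorical}. Let $\psi$ be the conjunction of the axioms for graphs with (A1)--(A4) and (B1)--(B3). This is equivalent to a $\forall\exists$ sentence, and it belongs to $T^{*}_{\C}$ by Lemma \ref{constraints} and Proposition \ref{extension}. In any model of $\psi$, the sets and relations defined by $P,Q,L,R,F$ satisfy the conditions of Proposition \ref{rank}: condition (i) is (B1), condition (ii) is (A4) and (B2), and condition (iii) is (A2), (A3) and (B3). So $\psi$ has no finite model.
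\end{proof}

The conclusion can also be stated in terms of finite graphs alone. Call a $\C$-free graph $G$ \emph{$k$-existentially closed} if every existential formula with at most $k$ variables in total, evaluated at a tuple from $G$, holds in $G$ whenever it holds in some $\C$-free extension of $G$. The proof of Proposition \ref{extension} uses existential closedness for only three formulas, so we have the following.

\begin{corollary}
For the set $\C$ above, there is some $k$ such that no finite $\C$-free graph is $k$-existentially closed.
\end{corollary}

\section{Generic graphs in the $\NSOP_{n}$ hierarchy}\label{hierarchy}

In this section we check that the example does not conceal a definable order. The method is to wrap an indiscernible sequence around a cycle. It goes back to Shelah's examples in \cite{She96} and to Malliaris (\cite{Mal10}), and Mutchnik develops it for classes with forbidden subgraphs under the name of \emph{helix maps} (\cite{Mut25}). We claim no novelty for it, but we give the details because we will need them again in the next section.

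Let $N$ be a structure in a finite language consisting of unary and binary relations. Let $\{z_{st} : s<t \in \mathbb{Q}\}$ be finite tuples of a fixed length in $N$, and write $z_{st}[k]$ for the $k$th entry of $z_{st}$. Suppose that this array is \emph{indiscernible}, in the sense that the quantifier-free type of $z_{st}z_{s't'}$ depends only on the order type of $(s,t,s',t')$. For $i \in \mathbb{Z}$, let $B_{i}$ be the set of entries of $z_{i,i+1}$, and put
$$D = \bigcap_{i \in \mathbb{Z}} B_{i}, \qquad V_{i} = B_{i} \setminus B_{i-1}.$$
Let $\Gamma$ be the structure on $\bigcup_{i} B_{i}$ in which a relation holds of a tuple when it holds in $N$ and the tuple lies within a single $B_{i}$. By indiscernibility, the map $\sigma$ sending each $z_{i,i+1}$ to $z_{i+1,i+2}$ is a well-defined automorphism of $\Gamma$, and $\sigma(V_{i}) = V_{i+1}$. Let $\Gamma_{n}$ be the set of orbits of $\sigma^{n}$, equipped with the images of the relations of $\Gamma$. We call the images of the $V_{i}$ the \emph{layers} of $\Gamma_{n}$.

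\begin{lemma}\label{wrapping}
Let $n \geq 3$.

(1) If $|i-j| \geq 2$ then $B_{i} \cap B_{j} = D$. Moreover, $\sigma$ fixes $D$ pointwise.

(2) The sets $D$ and $V_{i}$, for $i \in \mathbb{Z}$, partition $\Gamma$, and $B_{i} \subseteq D \cup V_{i-1} \cup V_{i}$. If an element of $V_{i}$ is related in $\Gamma$ to an element of $V_{j}$ with $i<j$, then $j=i+1$ and both elements lie in $B_{j}$.

(3) For each $i$, the quotient map restricts to an embedding of the substructure $D \cup V_{i+1} \cup \ldots \cup V_{i+n-1}$ of $\Gamma$ into $\Gamma_{n}$.

In particular, the quotient map embeds each $B_{i}$, with the structure induced from $N$, into $\Gamma_{n}$. Also, every substructure of $\Gamma_{n}$ that misses one of the $n$ layers embeds in $\Gamma$.
\end{lemma}

\begin{proof}
(1) Suppose $z_{i,i+1}[k] = z_{j,j+1}[l]$ with $i+1<j$. Then $z_{st}[k] = z_{s't'}[l]$ whenever $s<t<s'<t'$, so $z_{st}[k]$ does not depend on $(s,t)$. This element therefore lies in $D$ and is fixed by $\sigma$. Every element of $D$ arises in this way.

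(2) By (1), an element outside $D$ lies either in exactly one of the $B_{i}$, or in exactly two consecutive ones. It belongs to $V_{i}$ just for the least such $i$. The assertions follow.

(3) The restriction is injective by (2). Suppose that the images of $a \in V_{j}$ and $b \in V_{k}$ are related in $\Gamma_{n}$, where $i< j,k < i+n$. Then $a$ and $\sigma^{mn}(b)$ are related in the same way in $\Gamma$, for some $m \in \mathbb{Z}$. By (2) we have $|k+mn-j| \leq 1$. Since $|k-j| \leq n-2$, this forces $m=0$. Unary relations, and relations with an argument in $D$, are reflected because $\sigma$ is an automorphism fixing $D$ pointwise.
\end{proof}

\begin{proposition}
Let $n \geq 3$, and let $\C$ be any finite set of connected graphs, each with fewer than $n$ vertices. Then $T^{*}_{\C}$ is $\NSOP_{n}$. In particular, the theory in Theorem \ref{maintheorem} does not have the strict order property.
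\end{proposition}

\begin{proof}
Suppose $\models \theta(a_{i},a_{j})$ for all $i<j<\omega$. By model completeness we may write $\theta(x,y)$ as $\exists v\, \chi(x,y,v)$, with $\chi$ quantifier-free. By Ramsey's theorem and compactness, some model of $T^{*}_{\C}$ contains an indiscernible array of the form $z_{st} = a_{s}a_{t}v_{st}$ with $\models \chi(z_{st})$. Form $\Gamma$ and $\Gamma_{n}$ from this array.

The graph $\Gamma$ is a subgraph of the model, so it is $\C$-free. A set of fewer than $n$ vertices of $\Gamma_{n}$ misses a layer, so by Lemma \ref{wrapping}, $\Gamma_{n}$ is also a $\C$-free graph. Embed it in a model of $T^{*}_{\C}$. By Lemma \ref{wrapping} again, the image of each $z_{i,i+1}$ satisfies $\chi$. Since $a_{0}$ and $a_{n} = \sigma^{n}(a_{0})$ have the same image, the images of $a_{0},\ldots,a_{n-1}$ form an $n$-cycle for $\theta$.
\end{proof}

\section{Stationary independence and finite models}\label{stationary}

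To prove Theorem \ref{secondtheorem}, we drop the coding into graphs. We also put a graph on $Q$, in which each $L(x)$ is a clique and each $R(y)$ is an independent set. This forces $|L(x) \cap R(y)| \leq 1$, and it is the usual connection between partitions into rectangles and the clique versus independent set problem of Yannakakis (\cite{Yan91}).

Let $\mathcal{L}$ be the language with two sorts $P$ and $Q$, relations $L,R \subseteq P \times Q$ and $G \subseteq Q \times Q$, and a function $c: P \times P \to Q$. Let $\K$ be the class of finite $\mathcal{L}$-structures, with empty sorts allowed, such that:

\medskip

(K1) $G$ is a graph on $Q$. For each $x \in P$, the set $L(x)$ is a clique, the set $R(x)$ is independent, and $L(x) \cap R(x) = \emptyset$.

(K2) If $x \neq y$, then $c(x,y) \in L(x) \cap R(y)$.

\medskip

\noindent Thus $L(x) \cap R(y) = \{c(x,y)\}$ for $x \neq y$. There is no condition on $c(x,x)$, and we write $F(x,q)$ for $c(x,x)=q$.

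Let $A, B \in \K$ intersect in a common substructure $D$. Call an ordered pair from $P^{A} \cup P^{B}$ \emph{mixed} if one of its entries lies in $A \setminus D$ and the other in $B \setminus D$. We define a structure $A \otimes_{D} B$ in three steps.

First take $A \cup B$, with the unions of the given relations $L$ and $R$, and with the given values of $c$. For a mixed pair $(x,y)$, the set $L(x) \cap R(y)$ is now contained in $Q^{D}$. There it is both a clique and independent, so it has at most one element.

Next define $c$ on mixed pairs $(x,y)$. If $L(x) \cap R(y)$ has an element, let $c(x,y)$ be that element. Otherwise let $c(x,y)$ be a new element $q_{xy}$, which we put in $L(x)$ and in $R(y)$, and in no other set of the form $L(x')$ or $R(y')$.

Finally, join two distinct elements of $Q$ if they are joined in $A$, are joined in $B$, or both belong to $L(x)$ for some $x$.

\begin{lemma}\label{amalgam}
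(1) The structure $A \otimes_{D} B$ belongs to $\K$. It has $A$ and $B$ as substructures, and is generated by them.

(2) If $D \subseteq B' \subseteq B$ are substructures, then $(A \otimes_{D} B') \otimes_{B'} B$ is isomorphic to $A \otimes_{D} B$ over $A \cup B$.
\end{lemma}

\begin{proof}
(1) To see that $A$ is a substructure, we only need to check that it gains no edges. Suppose that two elements of $Q^{A}$ lie in $L(x)$. If $x \in A$, they are already joined in $A$. If $x \in B \setminus D$, they lie in $D$ and are joined in $B$, so again they are joined in $A$. The same argument applies to $B$, and clearly $A \cup B$ generates.

By construction (K2) holds, each $L(x)$ is a clique, and $L(x) \cap R(x) = \emptyset$. We claim that $L(x) \cap R(y) = \{c(x,y)\}$ for all $x \neq y$. For mixed pairs this was arranged. Otherwise we may assume $x,y \in A$, and then no new element lies in $L(x) \cap R(y)$. An element of $B \setminus D$ can lie in this set only if $x,y \in D$, but then it equals $c(x,y)$, which belongs to $D$. So $L(x) \cap R(y) \subseteq A$, and the claim follows from $A \in \K$.

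It remains to see that each $R(y)$ is independent. By the claim, no two of its elements lie in a common $L(x)$. Suppose that two of its elements are joined in $A$. Then $y \notin A$, so these elements lie in $D$, contradicting (K1) in $B$. The case of an edge of $B$ is symmetric.

(2) The mixed pairs for $A \otimes_{D} B$ are those for the first amalgamation on the other side, together with those for the second. A pair of the second kind has one entry $x$ in $A \setminus D$. In $A \otimes_{D} B'$, the sets $L(x)$ and $R(x)$ meet $B'$ only inside $D$. So the same pairs receive new elements in the two constructions, and the two structures have the same $L$, $R$ and $c$. In both, the edges are those of $A$, those of $B$, and the pairs contained in some $L(x)$.
\end{proof}

The class $\K$ is closed under substructures. By Lemma \ref{amalgam}(1) it has the amalgamation property, and taking $D = \emptyset$ gives joint embedding. A member of $\K$ generated by $m$ elements has at most $m+m^{2}$ elements. So $\K$ has a Fra\"iss\'e limit $N$, whose theory is $\aleph_{0}$-categorical and eliminates quantifiers (\cite{Hod93}, Theorem 7.4.1). We show that $N$ is the structure required by Theorem \ref{secondtheorem}.

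\begin{proposition}
The structure $N$ has a stationary independence relation, and its theory is not pseudofinite.
\end{proposition}

\begin{proof}
Write $\langle X \rangle$ for the substructure generated by $X$. Let $A \ind_{D} B$ hold if $\langle AD \rangle \cap \langle BD \rangle = \langle D \rangle$, and the inclusions extend to an isomorphism
$$\langle AD \rangle \otimes_{\langle D \rangle} \langle BD \rangle \to \langle ABD \rangle.$$
Invariance and symmetry are clear. Existence follows from Lemma \ref{amalgam}(1) and the extension property of $N$, and stationarity follows from quantifier elimination. Monotonicity and transitivity follow from Lemma \ref{amalgam}(2), applied to $\langle D \rangle \subseteq \langle BD \rangle \subseteq \langle BCD \rangle$.

For the second assertion, we check that $N$ satisfies the first-order conditions (i)--(iii) of Proposition \ref{rank}. Condition (i) is clear, and (iii) follows from (K1) and (K2). For (ii), let $q \in Q$. Let $A = \{x,q\}$, where $c(x,x)=q$ and $L$ and $R$ are empty. The amalgam of two copies of $A$ over $\{q\}$ embeds in $N$ over $q$, which gives two elements $x$ with $F(x,q)$.
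\end{proof}

\begin{proposition}
The theory of $N$ is $\NSOP_{4}$.
\end{proposition}

\begin{proof}
Let $\theta(x,y)$ be a formula, which we may take to be quantifier-free. Let $\{a_{s}\}_{s \in \mathbb{Q}}$ be an indiscernible sequence in a model of the theory, with $\models \theta(a_{s},a_{t})$ for $s<t$. Let $z_{st}$ enumerate $\langle a_{s}a_{t} \rangle$ by a fixed list of terms. Write $\overline{G}(q,q')$ when $q$ and $q'$ are distinct and not joined. Form $\Gamma$ and $\Gamma_{4}$ as in Section \ref{hierarchy}, in the relational language $\{P,Q,L,R,F,G,\overline{G}\}$. Note that each $B_{i}$ is an $\mathcal{L}$-substructure of the model.

Any three elements of $\Gamma_{4}$ miss a layer, and the relations of $\Gamma$ are contained in those of the model. So by Lemma \ref{wrapping}, the following hold in $\Gamma_{4}$:

\medskip

(a) $L(x) \cap R(x) = \emptyset$ and $|F(x)| = 1$ for each $x \in P$.

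(b) No $\overline{G}$-pair is a $G$-pair, and no $\overline{G}$-pair is contained in any $L(x)$.

(c) No $G$-pair is contained in any $R(y)$.

\medskip

\noindent Here $F(x)$ is nonempty because $x$ lies in the image of some $B_{i}$. We need one further condition, which involves four elements.

\begin{claim}\label{square}
In $\Gamma_{4}$ we have $|L(x) \cap R(y)| \leq 1$ for all $x,y \in P$.
\end{claim}

\begin{proof}
Suppose that $q$ and $q'$ are distinct elements of $L(x) \cap R(y)$. This configuration does not occur in $\Gamma$, so $x,q,y,q'$ lie in four different layers. Related elements lie in consecutive layers, so the cycle $x,q,y,q'$ goes once around $\Gamma_{4}$. After applying a power of $\sigma$, and exchanging $q$ with $q'$ if necessary, we may lift the path $x,q,y,q'$ to a path in $\Gamma$ with
$$x \in V_{-1}, \qquad q \in V_{0}, \qquad y \in V_{1}, \qquad q' \in V_{2}.$$
By Lemma \ref{wrapping}(2), $x \in B_{-1} \cap B_{0}$, $q \in B_{0} \cap B_{1}$ and $y \in B_{1} \cap B_{2}$. Choose coordinates with
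$$x = z_{0,1}[k], \qquad q = z_{0,1}[l] = z_{1,2}[l'], \qquad y = z_{1,2}[m].$$
Since $x$ is also an entry of $z_{-1,0}$, indiscernibility gives $z_{0,t}[k] = x$ for all $t>0$. Since $y$ is also an entry of $z_{2,3}$, it gives $z_{t,2}[m] = y$ for all $t<2$. So for every $0<t<2$, the element $z_{0,t}[l] = z_{t,2}[l']$ belongs to $L(x) \cap R(y)$ in the model, and therefore equals $q$. By indiscernibility, $z_{st}[l]$ does not depend on $t$. It does not depend on $s$ either, because $z_{st}[l] = z_{tr}[l']$ whenever $s<t<r$. So it is constant, and $q \in D$. This contradicts $q \in V_{0}$.
\end{proof}

We now extend $\Gamma_{4}$ to a member of $\K$. For each pair $x \neq y$ with $L(x) \cap R(y) = \emptyset$, add a new element of $Q$ lying only in $L(x)$ and in $R(y)$. By Claim \ref{square}, each set $L(x) \cap R(y)$ with $x \neq y$ now has exactly one element; let $c(x,y)$ be this element. Let $c(x,x)$ be the element of $F(x)$. Finally, add to $G$ all pairs of distinct elements lying in a common $L(x)$.

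Each $R(y)$ is then independent. It contains no old edge by (c), and it contains no new edge because it meets each $L(x)$ in at most one element. Together with (a), this shows that the resulting $\mathcal{L}$-structure lies in $\K$. By (b), the image of each $B_{i}$ gains no edges, and the values of $c$ on this image are determined by $L$, $R$ and $F$. So each $B_{i}$ is embedded as an $\mathcal{L}$-substructure. After embedding the whole structure in $N$, the images of $a_{0},a_{1},a_{2},a_{3}$ form a $4$-cycle for $\theta$.
\end{proof}

This completes the proof of Theorem \ref{secondtheorem}.

In both examples, the partition into rectangles comes from an element that is algebraic over a pair, but over neither of its entries. So the argument says nothing about constraints whose algebraic closure is unary. The example of Section \ref{graph} also uses many forbidden subgraphs. These restrictions leave two cases of Problem \ref{mainproblem} that we do not settle.

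\begin{problem}
Suppose that $T^{*}_{\C}$ is $\aleph_{0}$-categorical, and that $\acl(A) = \bigcup_{a \in A} \acl(a)$ for every set $A$. Is $T^{*}_{\C}$ pseudofinite?
\end{problem}

\begin{problem}
Let $C$ be a single finite connected graph such that $T^{*}_{\{C\}}$ is $\aleph_{0}$-categorical. Is $T^{*}_{\{C\}}$ pseudofinite?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Che92} G. Cherlin. Combinatorial problems connected with finite homogeneity. In \emph{Proceedings of the International Conference on Algebra, Part 3}, Contemp. Math. 131, pages 3--30. Amer. Math. Soc., 1992.

\bibitem{Che11} G. Cherlin. Two problems on homogeneous structures, revisited. In \emph{Model Theoretic Methods in Finite Combinatorics}, Contemp. Math. 558, pages 319--415. Amer. Math. Soc., 2011.

\bibitem{CSS99} G. Cherlin, S. Shelah, and N. Shi. Universal graphs with forbidden subgraphs and algebraic closure. \emph{Adv. in Appl. Math.}, 22:454--491, 1999.

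\bibitem{Con17} G. Conant. An axiomatic approach to free amalgamation. \emph{J. Symb. Log.}, 82:648--671, 2017.

\bibitem{Erd59} P. Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.}, 11:34--38, 1959.

\bibitem{Fag76} R. Fagin. Probabilities on finite models. \emph{J. Symb. Log.}, 41:50--58, 1976.

\bibitem{FA26} \emph{Fra\"iss\'e limits of hereditary classes with free amalgamation are pseudofinite}. Preprint, arXiv:2612.25841, 2026.

\bibitem{GKLT69} Yu. V. Glebskii, D. I. Kogan, M. I. Liogon'kii, and V. A. Talanov. Range and degree of realizability of formulas in the restricted predicate calculus. \emph{Cybernetics}, 5:142--154, 1969.

\bibitem{GP71} R. L. Graham and H. O. Pollak. On the addressing problem for loop switching. \emph{Bell System Tech. J.}, 50:2495--2519, 1971.

\bibitem{HN04} P. Hell and J. Ne\v{s}et\v{r}il. \emph{Graphs and Homomorphisms}. Oxford University Press, 2004.

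\bibitem{Hod93} W. Hodges. \emph{Model Theory}. Cambridge University Press, 1993.

\bibitem{Kru19} A. Kruckman. Disjoint $n$-amalgamation and pseudofinite countably categorical theories. \emph{Notre Dame J. Form. Log.}, 60:139--160, 2019.

\bibitem{Mal10} M. Malliaris. Edge distribution and density in the characteristic sequence. \emph{Ann. Pure Appl. Logic}, 162:1--19, 2010.

\bibitem{Mut25} S. Mutchnik. Approximations of the strict order property. Preprint, arXiv:2509.14517, 2025.

\bibitem{She96} S. Shelah. Toward classifying unstable theories. \emph{Ann. Pure Appl. Logic}, 80:229--255, 1996.

\bibitem{Kom99} P. Komj\'ath. Some remarks on universal graphs. \emph{Discrete Math.}, 199:259--265, 1999.

\bibitem{TZ13} K. Tent and M. Ziegler. On the isometry group of the Urysohn space. \emph{J. Lond. Math. Soc. (2)}, 87:289--303, 2013.

\bibitem{Yan91} M. Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{J. Comput. System Sci.}, 43:441--466, 1991.

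\end{thebibliography}

\end{document}
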